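\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\capp}{\operatorname{cap}}

\title{Explosive Percolation and Multiple Giants in the Bohman--Frieze--Wormald Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2004 Bohman, Frieze and Wormald introduced a random graph process that rejects edges creating components above a cap $k$, and raises the cap only when the fraction of accepted edges would otherwise fall below $1/2+(2k)^{-1/2}$. In 2011 Chen and D'Souza gave numerical evidence that its phase transition is discontinuous, and that several giant components appear simultaneously and remain distinct. We prove these predictions. For every acceptance bound $\alpha+(2k)^{-\beta}$ with $0<\alpha,\beta<1$ there is a deterministic critical time at which the largest component grows from size $K$ to linear size within $\Theta(nK^{-\beta})$ steps, and a single edge enlarges it by a linear amount. For $\alpha\le1/2$ more than $1/(2\alpha)$ giants appear in this window, and at least this many are present for any linear number of further steps. We also show that the mechanism behind the jump breaks down exactly at $\beta=1$.
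\end{abstract}

\maketitle

\section{Introduction}

The question of how a linear-sized component, a \emph{giant}, arises in a growing random graph goes back to Erd\H os and R\'enyi \cite{ER}. We write $L_1(G)$ for the number of vertices in a largest component of $G$, and use \emph{a.a.s.}\ for ``with probability tending to $1$ as $n\to\infty$''. If uniformly random edges are added to $n$ isolated vertices, then a.a.s.\ a giant appears after about $n/2$ edges, and the fraction of vertices it contains grows continuously from zero.

A process in which this fraction jumps is said to exhibit \emph{explosive percolation}. Achlioptas, D'Souza and Spencer \cite{ADS} conjectured that a choice between two random edges per step can produce a jump, but Riordan and Warnke \cite{RW} proved that no bounded number of choices can. Panagiotou, Sp\"ohel, Steger and Thomas \cite{PSST} proved that a jump does occur in their half-restricted process. Their argument has two parts. First, large components, which they call \emph{chunks}, cannot merge with each other, so they stay small while together collecting a constant fraction of the vertices. Second, this ``powder keg'' \cite{FL} consists of so few components that $o(n)$ random edges connect it once such merges are permitted.

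We apply this idea to an older process. It was designed to delay the giant when random edges arrive one at a time and half of them may be discarded.

\begin{theorem}[\cite{BFW}]
Suppose that $2\lfloor cn\rfloor$ random edges are presented. For $c=0.9668$ there is an online algorithm that a.a.s.\ accepts half of them and creates no component with more than $200$ vertices. If all edges are known in advance, the threshold for avoiding a giant is a constant $c^*\in[0.9792,0.9793]$.
\end{theorem}

The algorithm keeps a cap on the component sizes and raises it only when it runs out of permitted rejections. Its analysis in \cite{BFW} stops at cap $200$. Chen and D'Souza \cite{CD} simulated it beyond that point. They reported that the transition is \emph{strongly discontinuous} in the sense of \cite{NLT}, meaning that one edge increases $L_1$ by $\Omega(n)$. They also reported that two giants appear at the same time and remain distinct, and that more giants appear if a smaller fraction of the edges has to be accepted. Since then the process has been a standard example of explosive percolation in physics (see the survey \cite{DN}).

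Chen, Zheng and D'Souza \cite{CZD} introduced an exponent $\beta$ into the model. They argued that the transition is discontinuous for $\beta<1$, because the cap then moves in sublinear increments, and they predicted a change of behaviour at $\beta=1$. Zhang et al.\ \cite{Z} proposed a formula for the number of giants. These arguments are heuristic or take simulated component sizes as input. To our knowledge, neither the discontinuity nor the coexistence of giants has been proved for any choice of parameters.

\section{Our Results}

Fix $0<\alpha<1$ and $\beta>0$, and put
$$h(k):=(2k)^{-\beta},\qquad g(k):=\alpha+h(k).$$
Let $e_1,e_2,\dots$ be independent uniformly random edges of $K_n$. The \emph{BFW process} starts with the empty graph $G(0)$ on $[n]$ and the cap $k=2$. Let $A(T)$ be the number of edges accepted in the first $T$ steps. We say that $e_T$ \emph{fits} if no component of $G(T-1)+e_T$ has more than $k$ vertices. Step $T$ is as follows.
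\begin{itemize}
\item As long as $e_T$ does not fit and $A(T-1)<g(k)T$, increase $k$ by one.
\item If $e_T$ now fits, accept it and add it to the graph. Otherwise reject it.
\end{itemize}
An edge inside a component, even a repeated one, always fits. The original process has $\alpha=\beta=1/2$. We write $\capp(T)$ for the cap after step $T$, and $S(K)$ for the first step $T$ with $L_1(G(T))\ge K$.

\begin{theorem}[Main Result]\label{thm:main}
Let $0<\alpha,\beta<1$. There are constants $\tau_c,c,c'>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $\tau<\tau_c$ there is a constant $K$ such that a.a.s.\ $L_1(G(\tau n))\le K$.
\item[(ii)] A.a.s.\ $S(cn)=(\tau_c+o(1))n$, and $(\alpha\tau_c+o(1))n$ edges have been accepted by this step. For every $K=K(n)$ with $1\ll K\ll n$, a.a.s.
$$S(cn)-S(K)=\Theta(nK^{-\beta}).$$
\item[(iii)] A.a.s.\ there is a step $T=S(cn)+O(n^{1-\beta})$ in which $L_1$ increases by at least $c'n$.
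\end{itemize}
\end{theorem}

In the original process the largest component therefore needs $\Theta(n^{3/4})$ steps to grow from $\sqrt n$ to $cn$. Our second theorem shows that it does not emerge alone.

\begin{theorem}\label{thm:giants}
Let $0<\alpha\le1/2$, $0<\beta<1$ and $m:=\lfloor1/\alpha\rfloor$.
\begin{itemize}
\item[(i)] For every fixed $\tau>\tau_c$, a.a.s.\ $L_1(G(\tau n))\le(\frac2{m+1}+o(1))n$, and from some step $S(cn)+O(n^{1-\beta})$ up to step $\tau n$ there are always at least $\lfloor m/2\rfloor+1$ components with at least $cn$ vertices.
\item[(ii)] For every $\eps>0$ there is a $\tau$ such that a.a.s., from step $\tau n$ on, the $\lfloor2/\alpha\rfloor+1$ largest components cover at least $(1-\eps)n$ vertices. If $\alpha=1/2$, the two largest components do.
\end{itemize}
\end{theorem}

Hence the original process has at least two giants from the transition on. Eventually two of them cover almost everything, each with roughly between $n/3$ and $2n/3$ vertices.

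Under cap $k$, the components with more than $k/2$ vertices behave like the chunks of \cite{PSST}, since no two of them can merge. However, here the rule does not prescribe how many vertices they contain, and the restriction is never lifted. If the chunks contain $Mn$ vertices, then about an $M^2$-fraction of the edges joins two of them, while a $(1-\alpha)$-fraction may be rejected. So the cap is driven upwards precisely when $M^2>1-\alpha$, and the main difficulty is to prove this strict inequality.

To state it, let $N_j(T)$ and $N_{>J}(T)$ count the vertices of $G(T)$ in components of size $j$ and of size more than $J$, respectively. We will see that for every $\beta>0$ there is a constant $\tau_c$ such that $\capp(\tau n)$ is a.a.s.\ bounded for $\tau<\tau_c$ and unbounded for $\tau>\tau_c$. We will also see that the size of the powder keg,
$$M:=\lim_{J\to\infty}\ \lim_{\tau\uparrow\tau_c}\ \lim_{n\to\infty}N_{>J}(\tau n)/n,$$
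exists, where the innermost limit is in probability.

\begin{theorem}\label{thm:keg}
Let $0<\alpha<1$. If $0<\beta<1$, then $M>\sqrt{1-\alpha}$. If $\beta\ge1$, then $M=\sqrt{1-\alpha}$.
\end{theorem}

Given Theorem~\ref{thm:keg}, we obtain the jump by running the two-part argument of \cite{PSST} once for every doubling of the cap. We do not determine the exact number of giants at the transition or their sizes, for which \cite{CD} reports $0.570n$ and $0.405n$ in the original process. Nor do we decide whether $L_1$ jumps when $\beta\ge1$.

\section{Proof of the Main Result}

We first describe the limit of the process while the cap is bounded. Five lemmas on this limit then lead to Theorem~\ref{thm:keg}, and a final lemma carries us from bounded to linear caps. Constants may depend on $\alpha$ and $\beta$, and $\beta<1$ is assumed only where stated.

Let $k_0$ be the least $k\ge2$ with $g(k)<1$. No edge is rejected under a smaller cap, so we may start with cap $k_0$ without changing the graphs. By induction on $T$,
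\begin{equation}\label{eq:inv}
A(T)\ge g(\capp(T))\,T\ge\alpha T .
\end{equation}
Indeed, a rejection requires this inequality and an acceptance preserves it. For $k\ge k_0$ let $T_k$ be the first step with $\capp(T)>k$. Then $g(k)(T_k-1)\le A(T_k-1)<g(k)T_k$, and thus
\begin{equation}\label{eq:Tk}
|A(T_k)-g(k)T_k|\le1 .
\end{equation}
We also use the following bound, as in \cite{PSST,RW}:
\begin{equation}\label{eq:count}
\text{at most $n/J$ steps merge two components that both have more than $J$ vertices.}
\end{equation}
It holds because the sum of $\min\{|C|,J\}$ over all components $C$ starts at $n$, never increases, and drops by $J$ in each such step.

We define the limit in stages. Start at $\tau_{k_0-1}:=0$ with $\rho_1=1$, $\rho_l=0$ for $l>1$, and $a=0$. In stage $k\ge k_0$, which begins at $\tau_{k-1}$, let
\begin{equation}\label{eq:ode}
\rho_l'=l\sum_{i+j=l}\rho_i\rho_j-2l\rho_l\sum_{j\le k-l}\rho_j\quad(l\le k),\qquad a'=1-r,\qquad r:=\sum_{i+j>k}\rho_i\rho_j ,
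\end{equation}
with $\rho_l=0$ for $l>k$. The stage ends at the first time $\tau_k>\tau_{k-1}$ with $a(\tau_k)=g(k)\tau_k$. We write $k(\tau):=k$ for $\tau\in(\tau_{k-1},\tau_k]$.

Let $X(\tau)$ be the Markov chain that starts at $1$ and jumps from $i$ to $i+j$ at rate $2i\rho_j(\tau)$ if $i+j\le k(\tau)$. It describes the component of a fixed vertex. Its forward equation is solved by $\rho$, so $\Pr[X(\tau)=j]=\rho_j(\tau)$. With an independent copy $Y$ we have $r(\tau)=\Pr[X(\tau)+Y(\tau)>k(\tau)]$.

Thus $r$ is nondecreasing within a stage, and $f(\tau):=a(\tau)-g(k)\tau$ is concave in stage $k$. It is positive just after $\tau_{k-1}$, and $a=1-\sum_l\rho_l/l<1$. Hence $\tau_k$ exists, $\tau_k<1/\alpha$, and $f'(\tau_k)<0$. Put
$$\tau_c:=\lim_{k\to\infty}\tau_k,\qquad \Delta_k:=\tau_k-\tau_{k-1},\qquad X_\infty:=\lim_{\tau\uparrow\tau_c}X(\tau).$$

\begin{lemma}\label{lem:de}
For every fixed $k\ge k_0$ we have $T_k/n\to\tau_k$ in probability. For every fixed $j$ we have $N_j(\tau n)/n\to\rho_j(\tau)$ in probability, uniformly for $\tau\le\tau_k$.
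\end{lemma}

\begin{proof}
We use the differential equation method \cite{W}, which was applied to bounded caps already in \cite{BFW}. It states the following. Suppose that finitely many variables have bounded increments, and that their conditional expected increments equal a Lipschitz function of the rescaled variables up to $o(1)$. If the rescaled initial values converge, then the rescaled variables converge in probability to the solution of the corresponding differential equation, uniformly on bounded time intervals. With the cap frozen at $k$, this applies to $N_1,\dots,N_k,A$ and gives \eqref{eq:ode}.

A.a.s.\ the first $n^{1/3}$ edges are disjoint, and $e_T$ fails to fit with probability at most $4T/n$. By Chernoff bounds the cap therefore stays at $k_0$ for $\eps n$ steps if $\eps$ is small.

Now consider stage $k$. While $f$ is bounded away from $0$ from below, the cap is a.a.s.\ not raised. After $\tau_k$ the function $f$ of the frozen process is negative, and edges fail to fit with probability bounded away from $0$. So the cap is raised at step $(\tau_k+o(1))n$. It is raised by one only, since $g(k+1)<g(k)$. The lemma follows by induction on $k$.
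\end{proof}

In particular $\tau_c$ and $M$ are as described in Section~2, and $M=\Pr[X_\infty=\infty]$.

Let $r_k:=\Pr[X(\tau_k)+Y(\tau_k)>k]$. For $k>k_0$, concavity gives $-f'(\tau_k)\ge f(\tau_{k-1})/\Delta_k$, where $f(\tau_{k-1})=\tau_{k-1}(h(k-1)-h(k))$. Since $h(k-1)-h(k)\ge\beta h(k)/k$, we obtain with $c_0:=\beta\tau_{k_0}$ that
\begin{equation}\label{eq:rk}
r_k\ge1-g(k)+\frac{c_0h(k)}{k\Delta_k},\qquad\text{and hence}\qquad \Delta_k\ge\frac{c_0h(k)}k .
\end{equation}
Moreover $\Pr[X(\tau_k)\le k/2]^2\le1-r_k\le g(k)$. So for large $k$ the chunks have mass
\begin{equation}\label{eq:kappa}
\Pr[X(\tau_k)>k/2]\ge\kappa:=(1-\sqrt\alpha)/2 .
\end{equation}

A chunk that sits at the cap cannot absorb anything, and it causes extra rejections. The next two lemmas control this effect. We call a pair $(u,w)$ of positive integers a \emph{$\theta$-window} if, with $I:=[\tau_u,\tau_{u+w}]$,
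\begin{align}
&\Pr[u/2<X(\tau)\le u-w]\ge\kappa/2\quad\text{for all }\tau\in I,\label{eq:wa}\\
&\int_I\sum_{i\le w}i\rho_i(\tau)\,d\tau\le\theta w/u .\label{eq:wb}
\end{align}

\begin{lemma}\label{lem:window}
For every $\theta>0$ there is an $\eps\in(0,1/4)$ such that for every large integer $K$ there is a $\theta$-window with $K\le u$, $u+w\le K/\eps$ and $\eps u/4\le w\le\eps u$.
\end{lemma}

\begin{proof}
Let $s:=\lceil4/\kappa\rceil$, let $\eps<1/(8s)$ be small, and put $\varphi:=4s/\ln(1/(8s\eps))$. Define $b_0:=K$, $w_t:=\lfloor\eps b_t\rfloor$ and $b_{t+1}:=b_t+4sw_t$. We call $[\tau_{b_t},\tau_{b_{t+1}}]$ the $t$th \emph{block}, and consider only the blocks with $b_t<K/(8s\eps)$. Since $b_t\le Ke^{4s\eps t}$, there are at least $1/(\varphi\eps)$ of them.

A \emph{capture} in block $t$ is a jump of $X$ from a state at most $4sw_t$ by an amount greater than $b_t/2$. As $4sw_t<K/2\le b_t/2$, there is at most one capture in all these blocks together. Hence in some block, whose parameters we call $b$ and $w$, the expected number of captures satisfies
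\begin{equation}\label{eq:capture}
\int_{\text{block}}\ \sum_{\substack{i\le4sw,\ j>b/2\\ i+j\le k(\tau)}}2i\rho_i\rho_j\,d\tau\le\varphi\eps .
\end{equation}
Note that $w\ge\eps b/2$ and that the cap is at most $2b$ in this block.

Now exchange the roles of $i$ and $j$. Consider the jumps of size $i\le4sw$ that $X$ makes from states $j>b$ during the block. Their expected total size is the integral of $\sum 2j\rho_j\rho_i\cdot i$ over the permitted pairs, which is at most $2b\varphi\eps$ by \eqref{eq:capture}.

For $1\le l\le s$ let $\mathcal E_l$ be the event $X(\tau_{b+4lw})>b+(4l-2)w$. If two of these events occur, then $X$ grows by at least $2w$ through jumps of the kind just considered. By Markov's inequality this has probability at most $b\varphi\eps/w\le2\varphi$. So $\sum_l\Pr[\mathcal E_l]\le1+2s\varphi<2$ for small $\eps$, and some $l$ has $\Pr[\mathcal E_l]<\kappa/2$.

Put $u:=b+(4l-1)w$, so that $\mathcal E_l$ is the event $X(\tau_{u+w})>u-w$. Since $X$ is nondecreasing, \eqref{eq:wa} follows from \eqref{eq:kappa}. Restricting \eqref{eq:capture} to $\tau\in I$, $i\le w$ and $u/2<j\le u-w$ gives
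$$\kappa\int_I\sum_{i\le w}i\rho_i\,d\tau\le\varphi\eps\le4\varphi w/u .$$
This is \eqref{eq:wb} if $\eps$ is small enough. The bounds on $u$ and $w$ follow from $b\le u$ and $u+w\le2b$.
\end{proof}

\begin{lemma}\label{lem:near}
For every $\eta\in(0,1)$ there are a constant $C$ and an infinite sequence of integers $k$ along which $k\Delta_k\to0$ and
$$\Pr[X(\tau_k)>k-j]\le C(j/k)^{1-\eta}\qquad\text{for all }j\ge1 .$$
\end{lemma}

\begin{proof}
Take a $\theta$-window $(u,w)$ from Lemma~\ref{lem:window}, with $\theta:=\eta/32$ and $u$ large. Put $\lambda(\tau):=(4u/\eta)\sum_{i\le w}i\rho_i(\tau)$, so that $\int_I\lambda\le w/8$ by \eqref{eq:wb}.

Define a deterministic function $B\ge0$ as follows. It starts with $B(\tau_u)=0$ and grows at rate $\lambda$. Immediately after each $\tau_k$ with $u<k\le u+w$, it is reduced by $\min\{1,B(\tau_k)\}$. Call $k$ \emph{good} if $B(\tau_k)\le1/2$. Every other $k$ reduces $B$ by more than $1/2$, so at most $w/4$ values of $k$ are not good.

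We follow $Z^\eta$ through the window, where
$$Z(\tau):=k(\tau)-X(\tau)+B(\tau)+1\in[1,3u].$$
There are three kinds of changes.
\begin{itemize}
\item The growth of $B$ increases $Z^\eta$ at rate $\eta\lambda Z^{\eta-1}$. A jump of $X$ of size $i\le w$ has rate at most $4u\rho_i$. It lowers $Z^\eta$ by at most $iZ^{\eta-1}$, because $(Z-i)^\eta\ge(Z-i)Z^{\eta-1}$. The resulting expected loss per unit time is at most $\eta\lambda Z^{\eta-1}$, so the combined drift is nonnegative.
\item There are at most $2u/w\le8/\eps$ jumps of size greater than $w$. Each lowers $Z^\eta$ by at most $(3u)^\eta$.
\item When the cap passes from $k$ to $k+1$, the variable $Z$ does not decrease. If $k$ is good, it increases by at least $1/2$ from a value of at most $k-X(\tau_k)+3/2$. Then $Z^\eta$ gains at least $\frac\eta2(k-X(\tau_k)+2)^{\eta-1}$.
\end{itemize}
Taking expectations, we get
$$\frac\eta2\sum_{k\text{ good}}\E\bigl[(k-X(\tau_k)+2)^{\eta-1}\bigr]\le(1+8/\eps)(3u)^\eta .$$
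At most $w/4$ values of $k$ have $\Delta_k>4(\tau_c-\tau_u)/w$. Among the at least $w/2$ remaining good values, one has
$$\E\bigl[(k-X(\tau_k)+2)^{\eta-1}\bigr]=O(u^\eta/w)=O(k^{\eta-1}).$$
The event $X(\tau_k)>k-j$ implies $k-X(\tau_k)+2\le2j$, so Markov's inequality gives the stated bound. Finally, $k\Delta_k\le32(\tau_c-\tau_u)/\eps\to0$ as $u\to\infty$.
\end{proof}

Let $\mathcal F$ be the event that $\liminf_kX(\tau_k)/k>0$, that is, that the component keeps up with the cap. Write $q_j=q_j(k):=\Pr[\mathcal F\mid X(\tau_k)=j]$ and $z_j:=jk^{-\beta}$.

\begin{lemma}\label{lem:keepup}
Let $\beta<1$. There is a constant $d>0$ such that for all large $k$ and all $j\le k$,
$$1-q_j\le2e^{-dz_j}\qquad\text{and}\qquad q_j\ge\tfrac12(1-e^{-dz_j}).$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:window} with $\theta=1$ repeatedly to obtain windows $(u_t,w_t)$, $t\ge1$. We take $K=k$ for the first window and $K=u_t+w_t$ for window $t+1$. By \eqref{eq:rk}, window $t$ lasts for time $\Omega(u_t^{-\beta})$. Say that it \emph{fails} if $X\le w_t$ at its end.

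By \eqref{eq:wa}, during window $t$ the chain jumps from any state $x\le w_t$ to a state above $u_t/2>w_t$ at rate at least $\kappa x$. So if it enters the window in a state at least $x$, the window fails with probability at most $\exp(-\Omega(xu_t^{-\beta}))$.

For $t=1$ this bound is $\exp(-\Omega(z_j))$. If $t>1$ and window $t-1$ did not fail, we may take $x=w_{t-1}\ge\eps^2u_t/8$, and the bound is $\exp(-\Omega(u_t^{1-\beta}))$. The $u_t$ grow geometrically, so these later bounds sum to $\exp(-\Omega(k^{1-\beta}))$.

If no window fails, then $X(\tau_{k'})\ge\eps^2k'/8$ for all large $k'$, and $\mathcal F$ holds. Hence
$$q_j\ge(1-e^{-dz_j})(1-e^{-dk^{1-\beta}})$$
for some $d>0$. Both claims follow, as $z_j\le k^{1-\beta}$.
\end{proof}

We can now prove the strict inequality. The idea is that the rejections caused by chunks near the cap are outweighed by vertices that have not yet joined a chunk but will do so later.

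\begin{lemma}\label{lem:strict}
If $\beta<1$, then $p:=\Pr[\mathcal F]$ satisfies $p^2>1-\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa} and Lemma~\ref{lem:keepup} we have $p>0$. Fix $0<\eta<1-\beta$, and let $k$ be a large member of the sequence in Lemma~\ref{lem:near}. Since $k\Delta_k\to0$, \eqref{eq:rk} gives
$$r_k\ge1-\alpha+h(k)\Bigl(\frac{c_0}{k\Delta_k}-1\Bigr)>1-\alpha .$$
It therefore suffices to show $r_k\le p^2$.

Evaluate $X$, $Y$ and $\rho$ at $\tau_k$, and let $\mathcal F'$ be the event $\mathcal F$ for $Y$. By symmetry,
\begin{equation}\label{eq:gainloss}
r_k\le p^2-\Pr[\mathcal F\cap\mathcal F',\ X+Y\le k]+2\Pr[\overline{\mathcal F},\ X+Y>k].
\end{equation}
We have $(j/k)^{1-\eta}\le jk^{\eta-1}=z_jk^{\eta+\beta-1}$. So Lemmas~\ref{lem:near} and~\ref{lem:keepup} give
$$\Pr[\overline{\mathcal F},\ X+Y>k]=\sum_{j\le k}\rho_j(1-q_j)\Pr[Y>k-j]\le2Ck^{\eta+\beta-1}\sum_{j\le k}\rho_jz_je^{-dz_j}.$$

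Fix $\xi>0$ with $C\xi^{1-\eta}\le p/2$. For $j\le\xi k$, Lemma~\ref{lem:near} shows that $\Pr[\mathcal F',\,Y\le k-j]\ge p/2$. Using $1-e^{-x}\ge xe^{-x}$, we obtain
$$\Pr[\mathcal F\cap\mathcal F',\ X+Y\le k]\ge\frac p2\sum_{j\le\xi k}\rho_jq_j\ge\frac{pd}4\sum_{j\le\xi k}\rho_jz_je^{-dz_j}.$$
The terms with $j>\xi k$ contribute $\exp(-\Omega(k^{1-\beta}))$ to $\sum_j\rho_jz_je^{-dz_j}$. The term $j=1$ contributes $\Omega(k^{-\beta})$, because $\rho_1\ge e^{-2\tau_c}$. Hence the sums over $j\le k$ and over $j\le\xi k$ are asymptotically equal. As $k^{\eta+\beta-1}\to0$, the right-hand side of \eqref{eq:gainloss} is at most $p^2$ for large $k$.
\end{proof}

The next lemma and the case $\beta\ge1$ below use an observation of Riordan and Warnke \cite{RW}: a component of size $j$ remains untouched for time $O(1/j)$ with probability bounded away from $0$.

\begin{lemma}\label{lem:time}
If $M^2>1-\alpha$, then $\delta_k:=\tau_c-\tau_k=O(k^{-\beta})$.
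\end{lemma}

\begin{proof}
Fix $\omega$ with $M^2-1/\omega>1-\alpha$, and put $J:=\omega/\delta_k$. The total jump rate from state $j$ is at most $2j$. So for every fixed $J'$,
\begin{align*}
\Pr[X(\tau_k)\le J',\ X_\infty=\infty]&\le2J'\delta_k,\\
\Pr[J'<X(\tau_k)\le J]&\le e^{2\omega}\Pr[J'<X_\infty<\infty].
\end{align*}
Letting $k\to\infty$ and then $J'\to\infty$ shows that $\Pr[X(\tau_k)>J]\ge M-o(1)$.

By \eqref{eq:ode}, the derivative of $\sum_j\rho_j\min\{1,J/j\}$ is at most $-J\Pr[X,Y>J,\ X+Y\le k(\tau)]$. Hence the integral of this probability over $[0,\tau_c)$ is at most $1/J=\delta_k/\omega$. Since $a(\tau)\to\alpha\tau_c$ as $\tau\uparrow\tau_c$, we get
$$(1-\alpha)\delta_k+h(k)\tau_k=\int_{\tau_k}^{\tau_c}r\,d\tau\ge(M^2-1/\omega-o(1))\,\delta_k ,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:keg})]
For $\beta<1$, Lemma~\ref{lem:strict} gives $M\ge p>\sqrt{1-\alpha}$.

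Let $\beta\ge1$. For every fixed $J$,
$$1-g(k)\le r_k\le\Pr[X_\infty>J]^2+2\Pr[X(\tau_k)>k-J].$$
The last term tends to $0$ along the sequence of Lemma~\ref{lem:near}, so $M^2\ge1-\alpha$. If this inequality were strict, Lemma~\ref{lem:time} would give $k\delta_k=O(1)$. By \eqref{eq:kappa} we would then have
$$\Pr[k/2<X_\infty\le k]\ge\kappa e^{-2k\delta_k}=\Omega(1)$$
for all large $k$. Summing over the powers of two yields a contradiction.
\end{proof}

From now on let $\beta<1$. By Lemmas~\ref{lem:keepup} and~\ref{lem:time},
$$\Pr[X_\infty=\infty\mid X(\tau_k)=j]\le1-e^{-2j\delta_k}=O(q_j),$$
uniformly in $j$ and large $k$. L\'evy's zero-one law shows that $X_\infty=\infty$ implies $\mathcal F$ almost surely. Thus $p=M$, and with $\gamma:=(1+\beta)/2$ Fatou's lemma gives
\begin{equation}\label{eq:start}
\liminf_{k\to\infty}\Pr[X(\tau_k)>k^\gamma]\ge M .
\end{equation}

We return to the random process. The cap rises slowly enough for the chunks of one scale to merge into chunks of the next. These in turn force the cap to rise again.

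\begin{lemma}\label{lem:cascade}
There are constants $c_1,C_1,\xi_0>0$ with the following property. For every $0<\xi\le\xi_0$ there is a $K_0$ such that a.a.s., for all powers of two $k$ with $K_0\le k\le\xi n$,
\begin{itemize}
\item[(a)] $c_1nk^{-\beta}\le T_{2k}-T_k\le C_1nk^{-\beta}$, and
\item[(b)] $N_{>k/2}(T_{2k})\ge(M-4\xi)n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\zeta:=(M^2-1+\alpha)/4>0$, $\xi_0:=\zeta/10$ and $C_1:=2(1/\alpha+1)/\zeta$. Let
$$\nu_k:=N_{>k^\gamma}(T_k)/n,\qquad\mu_k:=k^{-(\gamma-\beta)/3}+k/n .$$
Let $K_0$ be a large power of two. Then, summing over the powers of two in $[K_0,\xi n]$, we have $\sum\mu_k\le3\xi$ and $\sum C_1k^{-\beta}\le1$. By Lemma~\ref{lem:de} and \eqref{eq:start}, a.a.s.\ $\nu_{K_0}\ge M-\xi$ and $\tau_{k_0}n/2\le T_{K_0}\le n/\alpha$.

We show by induction on $k$ that (a) holds and that
\begin{equation}\label{eq:step}
N_{>k/2}(T_{2k})\ge(\nu_k-\mu_k)n .
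\end{equation}
As $k/2\ge(2k)^\gamma$, this implies $\nu_{2k}\ge\nu_k-\mu_k$, and therefore (b). In the inductive step we may thus assume $\nu_k\ge M-4\xi$ and $T_k\le(1/\alpha+1)n$. We condition on the history up to step $T_k$. The step will fail with probability $\exp(-\Omega(n^{1-\gamma}))$, which suffices for a union bound.

From $A(T_{2k})\ge A(T_k)$ and \eqref{eq:Tk} we get $T_{2k}-T_k\ge(h(k)-h(2k))T_k-2$. Since $nk^{-\beta}\ge n^{1-\beta}\to\infty$, this gives the lower bound in (a), with $c_1$ independent of $\xi$.

Let $U(T)$ be the set of vertices in components of $G(T)$ with size in $(k^\gamma,k/2]$. Consider the $\lfloor c_1nk^{-\beta}\rfloor$ steps after $T_k$. The cap exceeds $k$, so every edge inside $U$ is accepted. While $|U|\ge\mu_kn$, the next edge joins two different components in $U$ with probability at least $\mu_k(\mu_k-k/(2n))\ge\mu_k^2/2$. For large $K_0$,
$$\lfloor c_1nk^{-\beta}\rfloor\,\mu_k^2/2\ge(c_1/3)\,k^{(\gamma-\beta)/3}\,nk^{-\gamma}\ge2nk^{-\gamma}.$$
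By \eqref{eq:count} there are at most $nk^{-\gamma}$ such merges. So by Chernoff bounds, except with probability $\exp(-\Omega(n^{1-\gamma}))$, some $T\in[T_k,T_{2k}]$ has $|U(T)|<\mu_kn$. This gives \eqref{eq:step}.

Finally let $D:=\lfloor C_1nk^{-\beta}\rfloor$, and suppose that $T_{2k}>T_k+D$. In each of the $D$ steps after $T_k$, all components have size at most $2k$. So the edge has its ends in two different components of size greater than $k^\gamma$ with probability at least
$$\nu_k(\nu_k-2k/n)\ge M^2-10\xi\ge1-\alpha+3\zeta .$$
Except with probability $\exp(-\Omega(D))$, at least $(1-\alpha+2\zeta)D$ of the edges are of this kind. By \eqref{eq:count}, at most $nk^{-\gamma}\le\zeta D$ of them are accepted. With \eqref{eq:Tk} and the choice of $C_1$ we obtain
$$A(T_k+D)\le\alpha(T_k+D)+h(k)T_k+1-\zeta D<\alpha(T_k+D),$$
which contradicts \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
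Part (i) follows from Lemma~\ref{lem:de}, since $L_1(G(T))\le k$ for $T<T_k$.

If $\alpha\le1/2$, then $m=\lfloor1/\alpha\rfloor\ge2$ and $M>\sqrt{1-1/m}>m/(m+1)$. In this case we decrease $\xi_0$, for later use, until $M-4\xi_0>m/(m+1)$. Put $c:=\xi_0/4$, let $k^*$ be the largest power of two not exceeding $\xi_0n$, and let $T^*:=T_{2k^*}$. By Lemma~\ref{lem:cascade}, a.a.s.
\begin{equation}\label{eq:Tstar}
N_{>cn}(T^*)\ge(M-4\xi_0)n\qquad\text{and}\qquad T^*-T_k=O(nk^{-\beta})
\end{equation}
for all powers of two $k\in[K_0,k^*]$. In particular $S(cn)\le T^*$.

We now prove (ii). We have $S(K)\ge T_k$ whenever $k<K$. Taking $k\in[K/2,K)$ shows that
\begin{equation}\label{eq:upper}
T^*-S(K)=O(nK^{-\beta})\qquad\text{for }2K_0\le K\le cn .
\end{equation}
For the lower bound let $1\ll K\ll n$, and take the power of two $k\in[2K,4K)$. Then $S(K)\le T_{2k}$ by (b), and $S(cn)\ge T_{4k}$. So (a) gives $S(cn)-S(K)=\Omega(nK^{-\beta})$.

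For every large fixed power of two $k$ we have $T_k\le S(cn)\le T_k+O(nk^{-\beta})$. Lemma~\ref{lem:de} and \eqref{eq:Tk} now yield the claimed values of $S(cn)$ and $A(S(cn))$.

For (iii) we also apply Lemma~\ref{lem:cascade} with $\xi:=c/28$. Let $k$ be the largest power of two not exceeding $\xi n/2$. Let $W$ be the union of the components of $G(T_{2k})$ with more than $k/2$ vertices. Then $|W|\ge(M-4\xi)n$, and $W$ consists of at most $8/\xi$ components. Since $T_{2k}<T_{4k}$, we also have $L_1(G(T_{2k}))\le4k\le2\xi n$.

Fix $J$ with $\Pr[X_\infty>J]<M+\xi$. One step increases $N_{>J}$ by at most $2J$. So for a sufficiently large fixed power of two $k'$, Lemma~\ref{lem:de} and \eqref{eq:Tstar} give a.a.s.
$$N_{>J}(T^*)\le N_{>J}(T_{k'})+2J(T^*-T_{k'})\le(M+2\xi)n .$$
Let $W'$ be the set of vertices outside $W$ that lie in components of $G(T^*)$ with more than $J$ vertices. Then $|W'|\le6\xi n$.

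Between steps $T_{2k}$ and $T^*$ the value of $L_1$ grows by at least $(c-2\xi)n$. Each step that increases it merges two components, and there are three cases.
\begin{itemize}
\item Neither component meets $W$. Then the new largest component lies in $W'$, so all these steps together contribute at most $|W'|$.
\item Exactly one component meets $W$. Then the increase is at most the size of the other one. These other components are disjoint subsets of $W'$, so again the total contribution is at most $|W'|$.
\item Both components meet $W$. There are at most $8/\xi$ such steps.
\end{itemize}
The steps of the third kind contribute at least $(c-14\xi)n=cn/2$. So one of them contributes at least $c'n$, where $c':=c\xi/16$. This step and $S(cn)$ both lie in $[T_{2k},T^*]$, an interval of length $O(n^{1-\beta})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:giants}}

As suggested in \cite{CD}, the giants are protected by the edges inside components, which are accepted at no cost. The following deterministic lemma makes this effect available without any knowledge of the component sizes.

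\begin{lemma}\label{lem:fit}
Let $m\ge2$ and $\iota>0$. There is a $c_2>0$ such that the following holds for large $n$. If $k\ge2n/(m+1)$, $L_1(G)\le k$, and $G$ has at least $\iota n$ isolated vertices, then a random edge fits under cap $k$ with probability at least $1/m+c_2$.
\end{lemma}

\begin{proof}
At most $m$ components have more than $k/2$ vertices. Make each of them a class. If there are fewer than $m$, let all remaining vertices form one more class. If there are exactly $m$, add all remaining vertices to one of these classes, which then has at most $n-(m-1)k/2\le k$ vertices.

We obtain $m$ classes, possibly empty, such that every edge inside a class fits. Let $v_1n,\dots,v_mn$ be their sizes. Two independent uniform vertices lie in the same class with probability
$$\sum_iv_i^2=\frac1m+\sum_i\Bigl(v_i-\frac1m\Bigr)^2 .$$
If some $v_i\ge2/(m+1)$, this exceeds $1/m$ by at least $(\frac2{m+1}-\frac1m)^2>0$.

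Otherwise every component has fewer than $k$ vertices, so every edge at an isolated vertex fits. The isolated vertices lie in a single class, which misses at least $n/3$ vertices. This adds at least $2\iota/3$ to the probability of fitting. Requiring the two vertices to be distinct costs at most $1/n$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:giants})]
We begin with (i). A.a.s.\ at least $e^{-2\tau}n/2$ vertices are not touched by the first $\tau n$ edges. Let $\hat k:=\lceil2n/(m+1)\rceil$, and suppose that $T_{\hat k}\le\tau n$.

By Lemma~\ref{lem:fit}, every step after $T_{\hat k}$ and up to $\tau n$ is an acceptance with conditional probability at least $\alpha+c_2\ge g(\hat k)+c_2/2$, as long as that many isolated vertices remain. By \eqref{eq:Tk} and Chernoff bounds, a.a.s.
$$A(T)\ge g(\hat k)T-\ln^2n\qquad\text{for all }T_{\hat k}\le T\le\tau n .$$
If $k>\hat k$ and $T_k\le\tau n$, then comparing this with \eqref{eq:Tk} gives $h(\hat k)-h(k)=O(\ln^2n/n)$. As $k\le n$, it follows that $k=\hat k+O(n^\beta\ln^2n)$. So up to step $\tau n$ the cap, and with it $L_1$, is at most $(\frac2{m+1}+o(1))n$.

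By \eqref{eq:Tstar}, from step $T^*$ on at least $(M-4\xi_0)n$ vertices lie in components of size greater than $cn$. Since $M-4\xi_0>m/(m+1)$, there are more than $m/2$ such components at every step in $[T^*,\tau n]$. By \eqref{eq:upper}, $T^*=S(cn)+O(n^{1-\beta})$.

For (ii), let $\tau$ be large. Write $x_1n\ge x_2n\ge\cdots$ for the component sizes of $G(T)$, and put $Q(T):=\sum_ix_i^2$, which is nondecreasing in $T$. Fewer than $n$ steps merge components. By Azuma's inequality, a.a.s.\ at most $Q(\tau n)\tau n+o(n)$ of the first $\tau n$ edges fall inside a component. So \eqref{eq:inv} gives $Q(\tau n)\ge\alpha-2/\tau$.

Let $\pi(T)$ be the sum of $x_ix_j$ over all ordered pairs $i\ne j$ with $x_i+x_j\le x_1$. The cap is at least $x_1n$, so step $T+1$ is a merge with probability at least $\pi(T)$. As there are fewer than $n$ merges, a.a.s.\ some $T\in[\tau n,2\tau n]$ has $\pi(T)\le2/\tau$. Fix such a $T$. The total size of any given number of largest components never decreases, so it suffices to prove (ii) at this step.

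Consider a family of components with relative sizes $y_1\ge y_2\ge\cdots$ such that $y_1+y_2\le x_1$, and put $R:=\sum_{i\ge2}y_i$. Then
\begin{equation}\label{eq:R}
2/\tau\ge\pi(T)\ge\sum_{i\ne j}y_iy_j\ge R^2-\sum_{i\ge2}y_i^2+y_1R\ge R^2 .
\end{equation}
Since $x_1\ge Q(T)\ge\alpha-2/\tau$, at most $\lfloor2/\alpha\rfloor$ components have $x_i>x_1/2$ if $\tau$ is large. Applying \eqref{eq:R} to all the others shows that the $\lfloor2/\alpha\rfloor+1$ largest components miss at most $\sqrt{2/\tau}\,n$ vertices.

Now let $\alpha=1/2$ and $R:=1-x_1-x_2$. If $x_2+x_3\le x_1$, then \eqref{eq:R} applies to all components but the largest, and $R\le\sqrt{2/\tau}$. Otherwise $x_1<1/2$. Since $x_3\le1/3$, we then have
$$\frac12-\frac2\tau\le Q(T)\le x_1(1-R)+x_3R\le\frac12-\frac R6 ,$$
and so $R\le12/\tau$. In both cases $R\le\eps$ for large $\tau$.
\end{proof}

\end{document}
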